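\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dominant maps and stable pairs]{Dominant maps and functoriality for moduli of stable pairs}
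\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the generic fiber of a locally stable family over a normal base dominates a stable pair, of any dimension, then that pair extends to a stable family over the whole base. Thus dominant rational maps induce morphisms between normalized moduli of stable pairs. The reduction morphisms of Hassett, of Ascher, Bejleri, Inchiostro and Patakfalvi, and of Meng and Zhuang correspond to birational maps. We also prove that domination is a closed condition on moduli, finite over the moduli of the source, that good reduction passes to images, and that CM line bundles satisfy a sharp inequality under dominant maps.
\end{abstract}

\maketitle

\section{Introduction}

The limit of a family of curves controls the limits of the curves that it dominates. Hassett \cite{Has03} shows that lowering the weights of marked points defines morphisms between moduli spaces of weighted stable curves. Liu and Lorenzini \cite{LL99} show that if a curve over a discretely valued field has stable reduction, then so does every curve of genus at least two that it covers.

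In higher dimensions, stable curves are replaced by stable pairs, that is, projective semi-log-canonical (slc) pairs $(X,D)$ with $K_X+D$ ample. They have projective moduli spaces, known as KSBA spaces \cite{Kol23}. Hassett's theorem was extended to them in \cite{ABIP23} for klt pairs, and by Meng and Zhuang \cite{MZ23} for log canonical pairs. These reduction morphisms send a pair to the log canonical model of the same variety with a smaller boundary. They concern birational maps, and they require the smaller log canonical divisor to be big.

Most maps that occur in classification theory are not birational: covers, Albanese maps, rational quotients, Campana's core. Does the stable limit of a variety determine the limit of its image under such a map? Products are treated in \cite{BHPS13}, and \cite{Pat16} shows that fibrations with stable base and stable fibers persist under small deformations. For a general dominant map, however, no minimal model program leads from the source to the target, so the method of \cite{MZ23} does not apply. In this article we answer the question for all dominant maps to stable pairs.

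\subsection{Main theorems}

All boundaries have rational coefficients. Let $(X,D)$ and $(Y,\Delta)$ be projective log canonical pairs. We call a dominant rational map $g\colon X\dashrightarrow Y$ a \emph{dominant map of pairs} if
\begin{equation}\label{eq:map}
1-\coeff_P D\le A_{Y,\Delta}\big(\ord_P|_{k(Y)}\big)
\end{equation}
for every prime divisor $P\subseteq X$ that does not dominate $Y$. Here $A_{Y,\Delta}$ is the log discrepancy. The condition says that pluri-log-canonical forms on $(Y,\Delta)$ pull back with poles bounded by $D$ (Lemma \ref{lem:forms}). It is automatic if $\Delta=0$ and $Y$ has canonical singularities. An slc pair \emph{dominates} another one if every component of the normalization of the second receives a dominant map of pairs from a component of the normalization of the first.

We write $\cK_\vb$ for the moduli stack of stable pairs with coefficient vector $\vb$. Locally stable families are recalled in Section \ref{ss:families}; smooth and semistable projective families are examples.

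\begin{thm}[extension]\label{main:extension}
Let $(X,D)\to B$ be a locally stable family over a normal variety. Let $(Y_\eta,\Delta_\eta)$ be a stable pair over $k(B)$, with coefficient vector $\vb$, that is dominated by the generic fiber $(X_\eta,D_\eta)$. Then $(Y_\eta,\Delta_\eta)$ is the generic fiber of a unique stable family $(Y,\Delta)\to B$. In particular, it induces a morphism $B\to\cK_\vb$.
\end{thm}

There is no restriction on the dimension of $Y_\eta$ or on the Kodaira dimension of $X_\eta$, and the base is neither blown up nor replaced by a cover. When $B$ is a curve, this is the higher-dimensional form, in characteristic zero, of the theorem of Liu and Lorenzini.

By uniqueness, the theorem also holds over a normal Deligne--Mumford stack. So a dominant map defined for the general member of a KSBA stack induces a morphism on the whole normalized stack. For instance, take a component of the moduli of surfaces of general type whose general member has a curve of genus $q\ge2$ as its Albanese image. Then the normalized KSBA compactification of this component maps to $\overline{\mathcal M}_q$.

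The relation between the two families persists on every fiber.

\begin{thm}[specialization]\label{main:specialization}
In the setting of Theorem \ref{main:extension}, the pair $(X_b,D_b)$ dominates $(Y_b,\Delta_b)$ for every closed point $b\in B$. If $(X_b,D_b)$ is klt, then so is $(Y_b,\Delta_b)$.
\end{thm}

Theorem \ref{main:extension} gives reduction morphisms for weights that lie outside the big cone, and even outside the pseudo-effective cone. We write $\va D=\sum a_iD_i$. Orbifold bases are recalled in Section \ref{ss:weights}.

\begin{coro}[reduction for arbitrary weights]\label{main:weights}
Let $(X,\va D)\to B$ be a locally stable family over a normal variety, with normal generic fiber, and let $0\le b_i\le a_i$ be rational numbers. Let $X_\eta\dashrightarrow V$ be a fibration over $k(B)$ whose orbifold base with respect to $\vb D$ has a log canonical model. Then this model extends to a stable family over $B$.
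\end{coro}

If $K_{X_\eta}+\vb D_\eta$ is big, we may take the identity map, and we obtain the reduction morphism of \cite[Theorem 1.1]{MZ23} for rational weights. For any $\vb$ there is a canonical choice of fibration, namely Campana's core \cite{Cam11}, whose orbifold base is of log general type. The log canonical model of this base exists by \cite{BCHM10} if the base is klt, and in general by the recent good minimal model theorem \cite{Ope26,HJL26}. Our proofs do not use the latter theorem.

The next result gives a higher-dimensional substitute for Hurwitz spaces and their compactifications \cite{HM82}. It covers all components of the moduli spaces, including those whose general member is not normal.

\begin{thm}[Hurwitz correspondences]\label{main:hurwitz}
Let $K$ and $K'$ be coarse moduli spaces of stable pairs, each with fixed dimension, coefficient vector and volume. Then
\[
\Dom=\big\{\big((X,D),(Y,\Delta)\big)\in K\times K' \ \big|\ (X,D)\text{ dominates }(Y,\Delta)\big\}
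\]
is Zariski closed, and the projection $\Dom\to K$ is finite.
\end{thm}

Finiteness theorems for the images of a single variety go back to de Franchis and Severi; see \cite{Mae83} and, for orbifold targets, \cite{BJ24,BJR26}. The main point of Theorem \ref{main:hurwitz} is properness.

\subsection{Other results}

The proofs rest on a comparison between the log canonical divisors of the source and the target. Its first consequence is that log canonical places lift along dominant maps.

\begin{thm}[=Theorem \ref{thm:places}]\label{main:places}
Let $g\colon(X,D)\dashrightarrow(Y,\Delta)$ be a dominant map of log canonical pairs that are projective over a quasi-projective variety $S$. If $K_Y+\Delta$ is nef over $S$, then every log canonical place of $(Y,\Delta)$ is the restriction of a log canonical place of $(X,D)$.
\end{thm}

Here the target need not be of log general type. We deduce that good reduction passes to images with a good minimal model. By \cite{Ope26,HJL26}, over $\mathbb C$ these are all the non-uniruled images, and they include the base of the maximal rationally connected fibration.

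\begin{thm}[=Theorem \ref{thm:good}]\label{main:good}
Let $(X,D)\to C$ be a locally stable family over a smooth curve, whose fiber over $0\in C$ is klt. Let $V$ be a smooth projective variety over $k(C)$ that has a good minimal model and is dominated by $X_\eta$. Then, near $0$, there is a locally stable family $Y\to C$ with generic fiber birational to $V$, such that $K_{Y/C}$ is semiample over $C$ and $Y_0$ is klt.
\end{thm}

The second consequence is numerical. Let $\lambda_X$ denote the CM line bundle of a stable family $X\to B$. Let $\vol(g)$ denote the log canonical volume of the general fiber of $g$ (Section \ref{ss:comparison}); it is $\deg g$ when $g$ is generically finite.

\begin{thm}[=Theorem \ref{thm:CM}]\label{main:CM}
Let $(X,D)\to B$ and $(Y,\Delta)\to B$ be stable families over a normal variety, with normal generic fibers of dimensions $n$ and $d$. If $g$ is a dominant map of pairs between the generic fibers, then
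\[
\lambda_X-\binom{n+1}{d+1}\vol(g)\,\lambda_Y
\]
has nonnegative degree on every proper curve in $B$.
\end{thm}

The constant is optimal. The inequality also holds on curves that lie in the boundary of the moduli space, where $g$ is not given, and this is the case that we need. It is a family version of Kawamata's product formula for volumes \cite[Appendix]{Zha07}.

Two of the tools have a history. The use of stable models of the fibers to make a relative canonical divisor nef comes from work on the subadditivity of Kodaira dimension \cite{Kol87,KP17}; see also \cite{ACSS21}. The comparison of CM degrees through the negativity lemma appears, for two models of the same family, in \cite{WX14}.

Our results have three limitations. We use rational coefficients, whereas \cite{MZ23} allows real ones. We treat $\Dom$ only as a closed subset. For targets that are not of log general type, we construct models only over curves.

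\subsection{Outline}

Section \ref{sec:prelim} fixes the definitions and lists the facts that we quote. Section \ref{sec:comparison} proves the basic comparison and Theorems \ref{main:places} and \ref{main:good}. Section \ref{sec:families} applies the comparison to two stable families over the same base. The main theorems follow in Section \ref{sec:extension}. The examples in Section \ref{sec:examples} show that the hypotheses and conclusions are sharp.

\section{Preliminaries}\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic zero. We follow \cite{KM98} for singularities of pairs.

\subsection{Notation and conventions}

A \emph{valuation} on a function field means the trivial valuation or $c\cdot\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on some model. This class is preserved by restriction to subfields \cite[Lemma 4.1]{BHJ17}. For a sub-pair $(X,D)$ we put $A_{X,D}(c\cdot\ord_E)=c\,(1+a(E,X,D))$, and we let $A_{X,D}$ vanish on the trivial valuation. A \emph{log canonical place} is a nontrivial valuation $v$ with $A_{X,D}(v)=0$.

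If $v$ is a valuation on a field containing $k(X)$, we write $A_{X,D}(v)$ for $A_{X,D}(v|_{k(X)})$, and we abbreviate $A_{X,D}(\ord_E)$ to $A_{X,D}(E)$. Suppose that $p\colon W\to X$ is dominant and generically finite, with $W$ normal. Write $K_W+D_W=p^*(K_X+D)$, where the two canonical divisors come from the same rational form. The ramification formula \cite[Proposition 5.20]{KM98} gives
\begin{equation}\label{eq:crepant}
\coeff_E D_W=1-A_{X,D}(E)
\end{equation}
for every prime divisor $E\subseteq W$.

We need both parts of the negativity lemma.

\begin{lemma}[{\cite[Lemma 3.39]{KM98}}]\label{lem:negativity}
Let $\tau\colon W\to X$ be a proper birational morphism of normal varieties, and let $G$ be a $\Q$-Cartier $\Q$-divisor such that $-G$ is $\tau$-nef. If $\tau_*G\ge0$, then $G\ge0$, and each fiber of $\tau$ is either contained in $\Supp G$ or disjoint from it.
\end{lemma}

\begin{lemma}\label{lem:regular}
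Let $p\colon W\to X$ be a proper, surjective and generically finite morphism of normal varieties. Let $g\colon X\dashrightarrow Y$ be a rational map such that $h=g\circ p$ is a morphism, and let $e\in W$ be a closed point. If $h$ contracts the connected component of $p^{-1}(p(e))$ through $e$, then $g$ is defined at $p(e)$.
\end{lemma}

\begin{proof}
Let $W\xrightarrow{\tau}\widehat X\to X$ be the Stein factorization, and let $U$ be an affine neighborhood of $h(e)$. Then $h^{-1}(U)$ contains the preimage of a neighborhood of $\tau(e)$. So the regular functions on $U$ pull back to elements of $k(X)$ that are regular at $\tau(e)$. If one of them had a polar divisor through $p(e)$, then by going-down it would have a polar divisor through $\tau(e)$. Hence they are all regular at $p(e)$.
\end{proof}

\subsection{Families of stable pairs}\label{ss:families}

A \emph{locally stable family} $f\colon(X,D=\sum a_iD_i)\to B$ over a reduced scheme consists of a flat projective morphism and effective relative Mumford divisors $D_i$, such that
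\[L_X:=K_{X/B}+D\]
is $\Q$-Cartier and all fibers are slc. The Mumford condition means that $D_i$ contains no component of a fiber, and that $f$ is smooth and $D_i$ is Cartier at the generic points of the fibers of $D_i$. The family is \emph{stable} if $L_X$ is ample over $B$. These notions and the divisor $L_X$ are compatible with base change. See \cite[Chapters 4 and 8]{Kol23} or \cite[Section 2.5]{MZ23}.

Fibers are connected in the statements of the introduction. Elsewhere we allow disconnected fibers, since they arise from normalization. For a stable family of relative dimension $n$ and a proper curve $C\subseteq B$ with normalization $C^\nu$, the degree of the CM line bundle is
\[\lambda_X\cdot C=\big(L_X|_{X\times_BC^\nu}\big)^{n+1}.\]

\begin{thm}\label{thm:facts}
Let $f\colon(X,D)\to B$ be a locally stable family over a normal variety.
\begin{enumerate}
\item If $B$ is smooth and $T\subseteq B$ is a smooth divisor, then $X_T=f^*T$ is reduced and $(X,D+X_T)$ is slc \cite[Theorem 4.54 and Corollary 4.55]{Kol23}.
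\item If the generic fiber is normal, then $X$ is normal. In general, the normalization of $X$, with the conductor added to the boundary, is a disjoint union of locally stable families, and its relative log canonical divisor is the pullback of $L_X$ \cite[Lemma 4.13]{MZ23}.
\item Near any given $b\in B$, the family can be made stable by adding to $D$ a general, sufficiently ample divisor \cite[Proposition 10.56]{Kol23}.
\item If $f$ is stable, then $L_X$ has nonnegative degree on every proper curve in $X$ \cite{Fuj18}, \cite[Section 2]{PX17}.
\item Connected stable pairs of given dimension, coefficient vector and volume form a proper Deligne--Mumford stack $\cK$ with projective coarse space \cite[Theorems 4.1 and 8.2]{Kol23}.
\item If $f$ is stable with connected fibers, then $\lambda_X\cdot C\ge0$ for every proper curve $C\subseteq B$, with equality exactly when the moduli map is constant on $C$ \cite[Theorem 1.2]{PX17}.
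\end{enumerate}
\end{thm}

In (6) the marking makes no difference, since a given pair has only finitely many markings with a given coefficient vector.

We record two consequences of (5). First, the diagonal of $\cK$ is finite. So an isomorphism between the generic fibers of two stable families over a normal variety extends to the families. Second, there is a finite surjective morphism from a scheme to $\cK$ \cite[Th\'eor\`eme 16.6]{LMB00}. So a stable pair over the function field of a variety extends to a stable family over some smooth projective alteration of that variety.

\subsection{Dominant maps of pairs}

\begin{defi}
Let $(X,D)$ and $(Y,\Delta)$ be log canonical pairs that are projective over a common base, which may be a variety or a field of characteristic zero. A dominant rational map $g\colon X\dashrightarrow Y$ over this base is a \emph{dominant map of pairs} if \eqref{eq:map} holds for every prime divisor $P\subseteq X$ that does not dominate $Y$.

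An slc pair over a field \emph{dominates} another one if every irreducible component of the normalization of the second is the target of a dominant map of pairs from an irreducible component of the normalization of the first. The conductors are included in the boundaries.
\end{defi}

Condition \eqref{eq:map} is preserved if we increase $D$, if we extend the base field, or if we replace $(Y,\Delta)$ by its log canonical model. It holds trivially when $\coeff_PD=1$. For generically finite $g$, formula \eqref{eq:crepant} shows that it means $K_X+D\ge g^*(K_Y+\Delta)$ in codimension one. It therefore holds for quotients by finite groups, and for the map to the log canonical model of a smaller boundary.

\begin{lemma}\label{lem:forms}
Let $g\colon X\dashrightarrow Y$ be dominant, let $d=\dim Y$, and let $P\subseteq X$ be a prime divisor. Suppose that $m(K_Y+\Delta)$ is Cartier, and let $\sigma$ generate $\cO_Y(m(K_Y+\Delta))$ at the center of $\ord_P$. View $g^*\sigma$ as a rational section of $(\Omega_X^d)^{\otimes m}$. If $P$ dominates $Y$, then $g^*\sigma$ is regular along $P$. Otherwise
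\[\ord_P(g^*\sigma)=m\,(A_{Y,\Delta}(P)-1).\]
Hence \eqref{eq:map} holds at $P$ if and only if $\ord_P(g^*\sigma)\ge-m\coeff_PD$.
\end{lemma}

\begin{proof}
In the first case $k(Y)\subseteq\cO_{X,P}$, and the claim is clear. In the second case write $\ord_P|_{k(Y)}=e\cdot\ord_F$. Choose a uniformizer $y_1$ of $F$, and functions $y_2,\dots,y_d$ that restrict to a transcendence basis of $k(F)$. Up to a unit along $F$,
\[\sigma=y_1^{\,mA_{Y,\Delta}(F)}\Big(\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_d\Big)^{\otimes m}.\]
The form in parentheses pulls back to a form with at most a simple pole along $P$. Its residue is $e\,dy_2\wedge\dots\wedge dy_d$, which is nonzero in $\Omega^{d-1}_{k(P)}$. The formula follows, since $A_{Y,\Delta}(P)=eA_{Y,\Delta}(F)$.
\end{proof}

In locally stable families, the condition only has to be checked on the generic fiber.

\begin{lemma}\label{lem:vertical}
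Let $(X,D)\to B$ and $(Y,\Delta)\to B$ be locally stable families over a smooth variety, with $X$ and $Y$ normal and irreducible. Then a dominant map of pairs between the generic fibers is a dominant map of pairs $(X,D)\dashrightarrow(Y,\Delta)$ over $B$.
\end{lemma}

\begin{proof}
A prime divisor $P\subseteq X$ that does not dominate $B$ is a component of $X_T$ for some prime divisor $T\subseteq B$. Over the generic point of $T$ the pair $(Y,\Delta+Y_T)$ is log canonical. Hence $A_{Y,\Delta}(P)\ge\ord_P(T)=1$.
\end{proof}

\section{Comparison of log canonical divisors}\label{sec:comparison}

In this section, $g\colon(X,D)\dashrightarrow(Y,\Delta)$ is a dominant map of log canonical pairs that are projective over a quasi-projective variety $S$, and $K_Y+\Delta$ is nef over $S$. The plan is to replace the fibers of $g$ by their stable models. This produces a variety of the same dimension as $X$, to which the negativity lemma applies.

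\subsection{The comparison divisor}\label{ss:comparison}

Assume in this subsection that $K_X+D$ is ample over $S$. Choose a log resolution $X_1\to X$ on which $g$ becomes a morphism. Let $D_1$ be the sum of the strict transform of $D$ and the reduced exceptional divisor. Let $\Lambda$ be the algebraic closure of $k(Y)$ in $k(X)$. The generic fiber $(F,D_F)$ of $(X_1,D_1)\to Y$ is log smooth and geometrically connected over $\Lambda$.

The divisor $K_F+D_F$ is big, because it is the sum of the pullback of $K_X+D$ and an effective divisor. We define
\[\vol(g)=[\Lambda:k(Y)]\cdot\vol(K_F+D_F).\]
This number does not depend on $X_1$. If $\dim F=0$, it is the degree of $g$.

Fix a rational number $0<\theta<1$ such that $K_F+\theta D_F$ is big. The klt pair $(F,\theta D_F)$ has a log canonical model by \cite{BCHM10}. By Section \ref{ss:families}, there are a projective alteration $\mu\colon Y'\to Y$, with $Y'$ smooth and $\Lambda\subseteq k(Y')$, and a stable family
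\[z\colon(Z,\Theta)\to Y'\]
whose generic fiber is the base change of this model. If $\dim F=0$, then $Z=Y'$. We are free to replace $Y'$ by a higher smooth model.

The variety $Z$ is normal, and $k(Z)=k(X)\otimes_\Lambda k(Y')$ is a finite extension of $k(X)$. Resolving the rational map $Z\dashrightarrow X$ gives a diagram
\[
\xymatrix{
W\ar[r]^q\ar[d]_p & Z\ar[r]^z & Y'\ar[d]^\mu\\
X\ar@{-->}[rr]^g & & Y
}
\]
with $W$ smooth, $q$ projective and birational, and $p$ generically finite. Put $h=\mu\circ z\circ q$. Note that
\begin{equation}\label{eq:degrees}
\deg\mu=[\Lambda:k(Y)]\cdot\deg p.
\end{equation}
Define $\Delta'$ by $K_{Y'}+\Delta'=\mu^*(K_Y+\Delta)$, and set
\[M=q^*(K_{Z/Y'}+\Theta),\qquad G=p^*(K_X+D)-q^*(K_Z+\Theta+z^*\Delta').\]
In the definition of $G$, both canonical divisors come from the same rational form. Write $A_Z$ for the log discrepancy of the sub-pair $(Z,\Theta+z^*\Delta')$. By \eqref{eq:crepant},
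\begin{equation}\label{eq:G}
\coeff_EG=A_Z(E)-A_{X,D}(E)
\end{equation}
for every prime divisor $E\subseteq W$.

\begin{lemma}\label{lem:AZ}
Let $E\subseteq W$ be a prime divisor that does not dominate $Y$. Then $A_Z(E)\ge A_{Y,\Delta}(E)$. Equality holds if $E$ is the strict transform of a component of $z^{-1}(T)$ for a prime divisor $T\subseteq Y'$.
\end{lemma}

\begin{proof}
The relative log canonical divisor of $z$ commutes with base change. So $A_Z$ does not change when $Y'$ is replaced by a higher smooth model, and we may assume that $\ord_E|_{k(Y')}=e\cdot\ord_T$ for a prime divisor $T\subseteq Y'$. Near the generic point of $T$ we have $\Delta'=(1-A_{Y,\Delta}(T))\,T$. Therefore
\[A_Z(E)=A_{Z,\Theta+z^*T}(E)+e\,A_{Y,\Delta}(T)=A_{Z,\Theta+z^*T}(E)+A_{Y,\Delta}(E).\]
By Theorem \ref{thm:facts}(1), the first term is nonnegative, and it vanishes for the components of $z^*T$.
\end{proof}

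\begin{prop}\label{prop:comparison}
With the notation above:
\begin{enumerate}
\item $p^*(K_X+D)\sim_\Q h^*(K_Y+\Delta)+M+G$;
\item $M$ has nonnegative degree on every proper curve in $W$;
\item $G\ge0$;
\item if $E$ is the strict transform of a component of $z^{-1}(T)$ for a prime divisor $T\subseteq Y'$, then $\coeff_EG=A_{Y,\Delta}(E)-A_{X,D}(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds by construction, and (2) is Theorem \ref{thm:facts}(4). Part (4) follows from \eqref{eq:G} and Lemma \ref{lem:AZ}.

To prove (3), let $W\xrightarrow{\tau}\widehat X\to X$ be the Stein factorization of $p$. By (1) and (2), and since $K_Y+\Delta$ is nef over $S$, the divisor $-G$ is $\tau$-nef. By Lemma \ref{lem:negativity}, it suffices to show that $A_Z(E)\ge A_{X,D}(E)$ for each prime divisor $E$ that is not $\tau$-exceptional. For such an $E$ we have $\ord_E|_{k(X)}=e\cdot\ord_P$, where $P$ is a prime divisor on $X$. Let $c=\coeff_PD$, so that $A_{X,D}(E)=e(1-c)$.

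If $P$ does not dominate $Y$, then Lemma \ref{lem:AZ} and \eqref{eq:map} give
\[A_Z(E)\ge A_{Y,\Delta}(E)=e\,A_{Y,\Delta}(P)\ge e(1-c).\]
If $P$ dominates $Y$, then $e=1$, because $k(Z)$ is obtained from $k(X)$ by extending the constants $\Lambda$. In this case $E$ is a prime divisor on the base change of $F$, and it has coefficient $\theta c$ in $\theta D_F$. Passing to a log canonical model does not decrease log discrepancies, so $A_Z(E)\ge1-\theta c\ge1-c$.
\end{proof}

\subsection{Log canonical places and good reduction}

We now drop the assumption that $K_X+D$ is ample.

\begin{thm}\label{thm:places}
Every log canonical place of $(Y,\Delta)$ is the restriction of a log canonical place of $(X,D)$.
\end{thm}

\begin{proof}
Choose a general, sufficiently ample divisor $H$ such that $(X,D+H)$ is log canonical and $K_X+D+\frac12H$ is ample over $S$. We have $2A_{X,D+\frac12H}=A_{X,D}+A_{X,D+H}$. So the log canonical places of $(X,D+\frac12H)$ are log canonical places of $(X,D)$, and we may assume that $K_X+D$ is ample over $S$.

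Let $w$ be a log canonical place of $(Y,\Delta)$. Choose $Y'$ so that it contains a prime divisor $T$ for which $\ord_T|_{k(Y)}$ is a multiple of $w$. Let $E$ be the strict transform of a component of $z^{-1}(T)$. By Proposition \ref{prop:comparison}(3) and (4),
\[0\le A_{X,D}(E)\le A_{Y,\Delta}(E)=0.\]
A suitable multiple of $\ord_E|_{k(X)}$ is the required valuation.
\end{proof}

\begin{thm}\label{thm:good}
Let $(X,D)\to C$ be a locally stable family over a smooth curve, whose fiber over $0\in C$ is connected and klt. Let $V$ be a smooth projective variety over $k(C)$ that has a good minimal model and is dominated by $X_\eta$. Then, after shrinking $C$ around $0$, there is a locally stable family $Y\to C$ with generic fiber birational to $V$, such that $K_{Y/C}$ is semiample over $C$ and $Y_0$ is klt.
\end{thm}

\begin{proof}
After shrinking $C$, the pair $(X,D+X_0)$ is plt by inversion of adjunction. Up to scaling, its only log canonical place is $\ord_{X_0}$.

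Choose a smooth model $\widetilde Y$ of $V$, projective over $C$, whose reduced fiber $\widetilde Q$ over $0$ has simple normal crossings. For small $\varepsilon>0$ the pair $(\widetilde Y,\widetilde Q-\varepsilon\widetilde Y_0)$ is klt. It has a good minimal model $Y$ over $C$ by \cite[Theorem 1.1]{HX13}. Let $Q$ be the reduced fiber of $Y$ over $0$. Since $\widetilde Y_0$ is pulled back from $C$, the pair $(Y,Q)$ is log canonical and $K_Y+Q$ is semiample over $C$. Away from $Q$, the variety $Y$ has canonical singularities.

It follows that $(X,D+X_0)\dashrightarrow(Y,Q)$ is a dominant map of pairs. Indeed, \eqref{eq:map} is trivial for $P=X_0$, and for any other $P$ its right-hand side is at least $1$. By Theorem \ref{thm:places}, every log canonical place of $(Y,Q)$ is proportional to $\ord_{X_0}|_{k(Y)}$. Hence $Q$ is prime, $(Y,Q)$ is plt, and $\ord_{X_0}|_{k(Y)}=e\cdot\ord_Q$ for a positive integer $e$. Evaluating on a uniformizer $t$ at $0$ gives $1=e\cdot\ord_Q(t)$. Thus $Y_0=Q$, which is klt by adjunction. After shrinking $C$ once more, the family is locally stable.
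\end{proof}

\section{Dominant maps between stable families}\label{sec:families}

Throughout this section, $(X,D)\to B$ and $(Y,\Delta)\to B$ are stable families over a normal variety, of relative dimensions $n$ and $d$. Unless stated otherwise, $X$ and $Y$ are normal and irreducible, and $g$ is a dominant map of pairs between their generic fibers.

Suppose that $B$ is smooth and quasi-projective. By Lemma \ref{lem:vertical}, Section \ref{ss:comparison} applies with $S=B$. Cancelling $K_B$ in Proposition \ref{prop:comparison}(1) gives
\begin{equation}\label{eq:relative}
p^*L_X\sim_\Q h^*L_Y+M+G.
\end{equation}
Let $T\subseteq B$ be a prime divisor. We denote by $\mathcal E_T$ the set of strict transforms on $W$ of those components of $Z_T$ that dominate a component of $Y_T$. Every component of $Y_T$ is dominated by a member of $\mathcal E_T$. The following observation is the key to this section.

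\begin{lemma}\label{lem:avoid}
No member of $\mathcal E_T$ is contained in $\Supp G$.
\end{lemma}

\begin{proof}
Let $E\in\mathcal E_T$. Its image in $Y'$ is a prime divisor, so Proposition \ref{prop:comparison}(4) applies. Its image in $Y$ is a component of the reduced divisor $Y_T$, which is not contained in $\Supp\Delta$. Hence $A_{Y,\Delta}(E)=\ord_E(T)$. On the other hand, $(X,D+X_T)$ is log canonical over the generic point of $T$, so $A_{X,D}(E)\ge\ord_E(T)$. Thus $\coeff_EG\le0$, and equality holds because $G\ge0$.
\end{proof}

\subsection{CM line bundles}

\begin{thm}\label{thm:CM}
For every proper curve $C\subseteq B$,
\[\lambda_X\cdot C\ \ge\ \binom{n+1}{d+1}\vol(g)\,(\lambda_Y\cdot C).\]
\end{thm}

\begin{proof}
Replacing $B$ by $B\times\bA^1$ if necessary, we may assume that $C\ne B$. By Chow's lemma and resolution of singularities, there is a projective birational morphism $\tB\to B$ from a smooth quasi-projective variety that contains a prime divisor $T$ with image $C$. Then $T$ is projective. We pull back both families to $\tB$, keep the same names, and use the notation above.

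Let $H$ be an ample divisor on $\tB$, and put $s=\dim T-1$. Let $N>0$ be the degree of $H^s$ on a general fiber of $T\to C$. Then
\begin{equation}\label{eq:lambda}
L_X^{n+1}\cdot H^s\cdot X_T=N\,(\lambda_X\cdot C),\qquad L_Y^{d+1}\cdot H^s\cdot Y_T=N\,(\lambda_Y\cdot C).
\end{equation}

Every component of $W_T$ is projective of dimension $n+s+1$. The divisors $p^*L_X$, $h^*L_Y$, $M$ and $H$ are nef on it, by Theorem \ref{thm:facts}(4). If $E\in\mathcal E_T$, then $G|_E$ is effective by Lemma \ref{lem:avoid}. So \eqref{eq:relative} gives
\begin{align*}
(p^*L_X)^{n+1}\cdot H^s\cdot E&\ge(h^*L_Y+M)^{n+1}\cdot H^s\cdot E\\
&\ge\binom{n+1}{d+1}(h^*L_Y)^{d+1}\cdot M^{n-d}\cdot H^s\cdot E.
\end{align*}
We multiply by $\ord_E(T)$ and sum over $E\in\mathcal E_T$.

The other components of $W_T$ would contribute nonnegative terms on the left. So the sum on the left is at most
\[(p^*L_X)^{n+1}\cdot H^s\cdot W_T=\deg p\cdot(L_X^{n+1}\cdot H^s\cdot X_T).\]
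A component of $Z_T$ that does not dominate a component of $Y_T$ has image of dimension less than $d+s+1$ in $Y$, so it would contribute zero on the right. Since $z$ is flat, the projection formula shows that the sum on the right equals
\[\binom{n+1}{d+1}\vol(K_F+\theta D_F)\cdot\deg\mu\cdot(L_Y^{d+1}\cdot H^s\cdot Y_T).\]
By \eqref{eq:degrees} and \eqref{eq:lambda}, we obtain
\[\lambda_X\cdot C\ge\binom{n+1}{d+1}[\Lambda:k(Y)]\vol(K_F+\theta D_F)\,(\lambda_Y\cdot C).\]
Now let $\theta$ tend to $1$.
\end{proof}

\begin{coro}\label{cor:contract}
Let $(X,D)\to B$ and $(Y,\Delta)\to B$ be stable families with connected fibers over a normal variety, with possibly non-normal total spaces. Assume that the generic fiber of the first dominates that of the second. If the moduli map of $X$ is constant on a proper curve $C\subseteq B$, then so is the moduli map of $Y$.
\end{coro}

\begin{proof}
The degree $\lambda_X\cdot C$ is the sum of the CM degrees of the components of the normalization, and these are nonnegative. The same holds for $Y$. If $\lambda_X\cdot C=0$, then Theorem \ref{thm:CM} shows that every component of the normalization of $Y$ has CM degree zero on $C$. We conclude by Theorem \ref{thm:facts}(6).
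\end{proof}

\subsection{Restriction to the fibers}

The map $g$ is in general not a morphism, and it may be undefined along whole components of a fiber. Nevertheless, it is defined on enough components to dominate every fiber of $Y$. The base is allowed to be singular here, which will be essential in Section \ref{sec:extension}.

\begin{prop}\label{prop:defined}
Let $b\in B$ be a closed point, and let $Q$ be an irreducible component of $Y_b$. Then there is an irreducible component $P$ of $X_b$ such that $g\colon X\dashrightarrow Y$ is defined at the generic point of $P$ and maps it to the generic point of $Q$.
\end{prop}

\begin{proof}
We may assume that $B$ is affine of positive dimension. Choose a resolution $\tB\to B$ that contains a prime divisor $T$ mapping to $b$. Apply Section \ref{ss:comparison} to the families over $\tB$. We compose with the projections to the original families, and obtain $p\colon W\to X$ and $h\colon W\to Y$. The relative log canonical divisors over $\tB$ are the pullbacks of $L_X$ and $L_Y$, so \eqref{eq:relative} holds for these two morphisms.

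Let $W\xrightarrow{\tau}\widehat X\to X$ be the Stein factorization of $p$. A curve $C$ contracted by $\tau$ lies over a point of $B$, although it need not lie over a point of $\tB$. We have $h^*L_Y\cdot C\ge0$, because $L_Y$ is ample over $B$. We also have $M\cdot C\ge0$, by Proposition \ref{prop:comparison}(2). Hence
\begin{equation}\label{eq:contracted}
-G\cdot C=h^*L_Y\cdot C+M\cdot C\ge0.
\end{equation}
Since $G\ge0$, Lemma \ref{lem:negativity} shows that every fiber of $\tau$ is contained in $\Supp G$ or disjoint from it.

Choose $E\in\mathcal E_T$ that dominates $Q\times T$. By Lemma \ref{lem:avoid}, the set $E\setminus\Supp G$ is dense in $E$. Let $e$ be a closed point of this set. The connected fiber $\tau^{-1}(\tau(e))$ is disjoint from $\Supp G$. By \eqref{eq:contracted}, the divisor $h^*L_Y$ has degree zero on every curve in this fiber. So $h$ contracts the fiber, and Lemma \ref{lem:regular} shows that $g$ is defined at $p(e)\in X_b$, with value $h(e)$.

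As $e$ varies, the points $h(e)$ are dense in $Q$. Hence some component $P$ of $X_b$ meets the domain of $g$, and the closure of $g(P)$ contains $Q$. This closure is an irreducible subset of $Y_b$, so it equals $Q$.
\end{proof}

\begin{prop}\label{prop:special}
Proposition \ref{prop:defined} remains true if $(X,D)\to B$ is only locally stable. Moreover, the induced map $g_b\colon P^\nu\dashrightarrow Q^\nu$ between the normalizations is a dominant map of pairs, where the boundaries are given by the conductors and by $D_b$ and $\Delta_b$.
\end{prop}

\begin{proof}
The first statement follows from Theorem \ref{thm:facts}(3). For the second, we may assume that $B$ is affine. Choose $m$ such that $mD$ is integral and $mL_Y$ is Cartier and base point free. For $\sigma\in H^0(Y,mL_Y)$, the pullback $g^*\sigma$ is a rational section of $(\Omega^d_{X/B})^{\otimes m}$.

We claim that its poles in codimension one are bounded by $mD$. Every prime divisor of $X$ meets the preimage of the smooth locus of $B$, and $X\to B$ is smooth at its generic point. So we may work where $B$ is smooth and $\omega_B$ has a generator $\beta$. Then $\sigma\otimes\beta^{m}$ is a section of $m(K_Y+\Delta)$. By Lemmas \ref{lem:vertical} and \ref{lem:forms}, its pullback to $(\Omega_X^{d+\dim B})^{\otimes m}$ has poles bounded by $mD$. The claim follows, because $\Omega^d_{X/B}\otimes\omega_B$ is a subbundle of $\Omega_X^{d+\dim B}$ wherever $X\to B$ is smooth.

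Let $U\subseteq X$ be the open set where $X\to B$ is smooth and $mD$ is Cartier. As $X$ is normal, $g^*\sigma$ is a regular section of the vector bundle $(\Omega^d_{X/B})^{\otimes m}(mD)$ on $U$. Since $g$ is defined at the generic point of $P$, its restriction to $P\cap U$ is $g_b^*(\sigma|_Q)$. The set $U$ contains every codimension one point of $P$ outside the conductor. So at these points the poles of $g_b^*(\sigma|_Q)$ are bounded by $mD_b$.

The sections $\sigma|_{Q^\nu}$ generate the $m$-th power of the log canonical bundle of $Q^\nu$. By Lemma \ref{lem:forms}, condition \eqref{eq:map} holds for $g_b$ at all prime divisors outside the conductor. Along the conductor the coefficient is $1$, and there is nothing to check.
\end{proof}

\section{Extension of stable families}\label{sec:extension}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main:extension}]
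Uniqueness was noted in Section \ref{ss:families}. It implies that local extensions glue, so the problem is local on $B$. By Theorem \ref{thm:facts}(3), we may assume that $(X,D)\to B$ is stable. Let $\cK$ be the proper stack of stable pairs with the invariants of $(Y_\eta,\Delta_\eta)$, and fix a finite surjective morphism $U\to\cK$ from a scheme.

\medskip
\noindent\emph{Step 1. The pair extends over a finite cover of $B$.}
The moduli map $\Spec k(B)\to\cK$ lifts to $U$ over some finite Galois extension of $k(B)$, with group $\Gamma$. Let $B'$ be the normalization of $B$ in this extension. We get a rational map $\varphi\colon B'\dashrightarrow U$. Choose a resolution $\rho\colon\tB\to B'$ such that $\varphi\circ\rho$ is a morphism.

Over $\tB$ we now have two stable families, the pullback of $X$ and the pullback of the family over $U$. The generic fiber of the first dominates that of the second. On a curve contracted by $\rho$, the first family is constant. By Corollary \ref{cor:contract}, this curve is contracted in the coarse space of $\cK$, and hence in $U$. Lemma \ref{lem:regular} shows that $\varphi$ is a morphism.

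We thus obtain a stable family $(Y',\Delta')\to B'$ whose generic fiber is the base change of $(Y_\eta,\Delta_\eta)$. The action of $\Gamma$ on the generic fiber extends to $Y'$, by Section \ref{ss:families}.

\medskip
\noindent\emph{Step 2. The stabilizer of a closed point $b'\in B'$ acts trivially on $Y'_{b'}$.}
Let $\gamma\in\Gamma$ fix $b'$, and let $Q$ be an irreducible component of $Y'_{b'}$. The morphism $Y'\to B'$ is smooth at the generic point of $Q$. So this point lies on a single component $Y_1'$ of the normalization of $Y'$. The generic fiber of $Y_1'$ lies over a component $Y_1$ of the normalization of $Y_\eta$.

By assumption, there are a component $X_1$ of the normalization of $X$ and a dominant map of pairs $X_{1,\eta}\dashrightarrow Y_1$. This map is defined over $k(B)$. Hence its base change
\[g'\colon X_1\times_BB'\dashrightarrow Y'\]
is $\Gamma$-equivariant. The source is a disjoint union of normal stable families over $B'$, and one of them dominates $Y'_1$. By Proposition \ref{prop:defined}, there is a component $P$ of the fiber of $X_1\times_BB'$ over $b'$ such that $g'$ is defined at the generic point of $P$ and maps $P$ dominantly to $Q$.

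The element $\gamma$ acts trivially on this fiber, because the family is pulled back from $B$. For a general point $x\in P$ we get
\[\gamma(g'(x))=g'(\gamma x)=g'(x).\]
So $\gamma$ is the identity on $Q$. Since $Q$ was arbitrary and $Y'_{b'}$ is reduced, $\gamma$ is the identity on $Y'_{b'}$.

\medskip
\noindent\emph{Step 3. Descent.}
The equivariant family $Y'$ defines a morphism $[B'/\Gamma]\to\cK$. By Step 2, it induces the trivial homomorphism on all stabilizer groups. Its relative coarse moduli space \cite[Theorem 3.1]{AOV11} therefore has trivial stabilizers, and is the coarse space $B$ of $[B'/\Gamma]$. We obtain a morphism $B\to\cK$ that extends the given one on $\Spec k(B)$. The corresponding stable family is the one that we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:specialization}]
Normalize $X$ and $Y$, as in Theorem \ref{thm:facts}(2). This does not change the normalizations of the fibers or their boundaries. Proposition \ref{prop:special}, applied to each of the given dominant maps, shows that $(X_b,D_b)$ dominates $(Y_b,\Delta_b)$.

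Suppose that $(X_b,D_b)$ is klt. By Theorem \ref{thm:places}, no component of the normalization of $(Y_b,\Delta_b)$ has a log canonical place. In particular the conductor is empty. So $Y_b$ is normal and $(Y_b,\Delta_b)$ is klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:hurwitz}]
We first bound the maps. Let $g\colon(X,D)\dashrightarrow(Y,\Delta)$ be a dominant map between normal stable pairs over $k$, with $\dim X=n$. Apply Proposition \ref{prop:comparison} with $S$ a point. It shows that $p^*L_X-h^*L_Y$ is pseudo-effective. Both terms are nef, so
\[(p^*L_X+h^*L_Y)^n\le 2^n(p^*L_X)^n.\]
Hence the graph of $g$ has degree at most $2^nL_X^n$ with respect to the ample divisor $L_X+L_Y$ on $X\times Y$.

By Noetherian induction, $K\times K'$ is covered by the images of finitely many varieties $S$ with the following property. Each $S$ carries two stable families, and the components of their normalizations restrict, on every fiber, to the components of the normalization of that fiber. Integral subvarieties of bounded degree have only finitely many Hilbert polynomials. So the tuples of graphs that occur in the definition of domination, one graph for each component of the target, are parametrized by a set $\Sigma$ of closed points in a scheme of finite type over $S$.

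Let $R$ be an irreducible component of the closure of $\Sigma$. Being the graph of a dominant rational map is a constructible condition. By Lemma \ref{lem:forms}, condition \eqref{eq:map} bounds the poles of the pullbacks of finitely many forms. If it failed on the generic fiber over $R$, it would fail on all fibers over a dense open subset. Since $\Sigma\cap R$ is dense in $R$, the generic fiber of the first family over $R$ dominates that of the second.

By Section \ref{ss:families}, we may replace $R$ by a smooth projective variety $B$, generically finite over $R$, over which both families extend as stable families. In this way we obtain finitely many morphisms $B\to K\times K'$. Their images are closed and cover $\Dom$. By Theorem \ref{main:specialization}, the images are contained in $\Dom$. Hence $\Dom$ is closed.

If a fiber of $\Dom\to K$ contained a curve, that curve would be dominated by a curve in one of the varieties $B$. The moduli map of the first family would be constant on the latter curve, and that of the second would not. This contradicts Corollary \ref{cor:contract}. So $\Dom\to K$ is proper and quasi-finite, hence finite.
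\end{proof}

\subsection{Reduction for arbitrary weights}\label{ss:weights}

We recall the orbifold base of a fibration $\pi\colon X_\eta\dashrightarrow V$ with respect to $\vb D$, following \cite{Cam11}. By flattening, we may choose $V$ smooth and projective, and such that every prime divisor $P\subseteq X_\eta$ dominates either $V$ or a prime divisor of $V$. For a prime divisor $F\subseteq V$, define $\delta_F\in[0,1]$ by
\[1-\delta_F=\max_{P}\frac{1-\coeff_P(\vb D)}{\ord_P(\pi^*F)}.\]
Here $P$ runs over the prime divisors of $X_\eta$ that dominate $F$, and the maximum over the empty set is $0$. After blowing up $V$ further, we may assume that $\delta=\sum\delta_FF$ has simple normal crossing support. The pair $(V,\delta)$ is the orbifold base. In Campana's terms, it is computed on a log resolution of $X_\eta$ whose exceptional divisors have coefficient one.

\begin{proof}[Proof of Corollary \ref{main:weights}]
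Suppose that $P$ dominates $F$. Then
\[A_{V,\delta}(P)=\ord_P(\pi^*F)\,(1-\delta_F)\ge1-\coeff_P(\vb D)\ge1-\coeff_P(\va D).\]
So $(X_\eta,\va D_\eta)\dashrightarrow(V,\delta)$ is a dominant map of pairs. The same is then true of the map to the log canonical model of $(V,\delta)$, and Theorem \ref{main:extension} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We finish with examples that delimit the main results.

\subsection{Hypotheses of the extension theorem}

For reduction morphisms, the need for a normal base is shown in \cite[Section 8.1]{ABIP23}. For general dominant maps it can already be seen on smooth curves.

\begin{exa}
Let $f$ be a cubic polynomial with distinct nonzero roots. The genus two curve $C_f\colon y^2=f(x^2)$ is a double cover of the elliptic curve $E_f\colon y^2=f(u)$, branched along a divisor $R_f$ of degree two. The map $C_f\to(E_f,\frac12R_f)$ is a dominant map of stable pairs.

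Let $\check f(u)=u^3f(1/u)$. Then $C_{\check f}\cong C_f$, while $E_{\check f}\not\cong E_f$ for general $f$. Choose a smooth affine curve through $f$ and $\check f$ in the space of such cubics. Glue these two points, and glue the fibers $C_f$ and $C_{\check f}$ over them. This gives a smooth family of genus two curves over a nodal curve $B$. Its generic fiber dominates a stable pair whose limits along the two branches at the node are different. So Theorem \ref{main:extension} fails for this seminormal base.
\end{exa}

\begin{exa}
Let $B=\bA^2$ with coordinates $s,t$, and let $(X,D)$ be the constant family with fiber $(\bP^1,[0]+[1]+[\infty])$. Put
\[(Y_\eta,\Delta_\eta)=(\bP^1,[0]+[1]+[\infty]+[s/t]).\]
The identity map satisfies \eqref{eq:map} at every prime divisor except $[s/t]$. The moduli map to $\overline M_{0,4}$ is $s/t$, which is not defined at the origin. So it is not enough for the underlying variety to be dominated.
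\end{exa}

\subsection{Singularities of the limit}

In Theorem \ref{main:specialization} one cannot replace ``klt'' by ``canonical'', even when both generic fibers are smooth and there are no boundaries.

\begin{exa}
Let $\iota=\operatorname{diag}(1,1,1,-1,-1,-1)$ act on $\bP^5$, and consider the complete intersections of three invariant quartics. A general one is a smooth surface of general type on which $\iota$ acts freely. A general one through a given fixed point has a single ordinary double point there, and $\iota$ acts as $-1$ on its Zariski tangent space.

Let $X\to C$ be a family that joins these two surfaces. Its special fiber has canonical singularities. The stable family given by Theorem \ref{main:extension} for the quotient map is $X/\iota$. Its special fiber has a singularity of type $\frac14(1,1)$, which is klt but not canonical.
\end{exa}

\subsection{Equality of CM degrees}

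\begin{exa}
Let $(Y,\Delta)\to B$ be a stable family with normal generic fiber of dimension $d$. Let $(F,D_F)$ be a normal stable pair of dimension $n-d$. If $X$ is the product of the two and $g$ is the projection, then
\[\lambda_X=\binom{n+1}{d+1}(K_F+D_F)^{n-d}\,\lambda_Y=\binom{n+1}{d+1}\vol(g)\,\lambda_Y.\]
So the constant in Theorem \ref{main:CM} cannot be improved for any $n$ and $d$.
\end{exa}

\end{document}
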